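\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{enumitem}
\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathscr{C}}
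\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A Short Proof of the Metastable Hierarchy]{A Short Proof of the
Metastable Hierarchy in Abstract Low-Temperature Lattice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Kim proved that the Metropolis dynamics on a finite energy landscape has a
hierarchy of time scales, on each of which the tunneling between metastable
valleys converges to an explicit Markov chain in the zero-temperature limit. We
give a short, self-contained proof of this theorem with two ingredients. The
first is a direct description of the hierarchy: the cycles at a given level are
the maximal cycles that do not contain two disjoint deep cycles. The second is
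the identity obtained by summing the generator over a set. It replaces the
exit-time, mixing-time, coupling and capacity estimates of the original proof,
and it also yields the sharp exit distribution from a cycle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

At low temperature, a stochastic lattice system stays for a long time near a
local minimum of its energy and then moves abruptly to another one. When the
minima are separated by barriers of different heights, these transitions take
place on several exponentially separated time scales. One would like to identify
every such scale, the valleys that are visible on it, and the law of the motion
between them.

The pathwise approach \cite{CGOV,FW,OV} answers these questions at the
exponential order by decomposing the landscape into cycles. Potential theory
\cite{BEGK,BdH} adds sharp prefactors. Beltr\'an and Landim \cite{BL10}
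expressed metastability as the convergence of a projected trace process to a
Markov chain, and Landim, Marcondes and Seo \cite{LMS} characterized this
behavior through the solutions of resolvent equations. On a fixed finite state
space, a complete hierarchy of limiting chains was constructed in \cite{BL11}
for reversible dynamics and in \cite{LX} without reversibility. These two works
allow general jump rates, and they obtain the reduced rates as limits of
quantities attached to the original process.

For the Metropolis dynamics, Kim \cite[Theorem 2.16]{Kim} proved a more explicit
result, in which the limiting chain at each level is read off from the energy
landscape. The proof, in \cite[Sections 4, 5 and 9]{Kim}, is the only one that
we know; the review \cite{KimRev} refers to it. It is an induction over the
levels, whose hypothesis consists of nine statements and a classification
theorem. It uses the resolvent characterization and the mixing criterion of
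\cite{LMS}, exit-time estimates from \cite{OV}, mixing-time asymptotics from
\cite{NZB}, coupling arguments, and a sharp exit law for cycles derived from
capacity estimates.

In this article, we prove the same theorem using only textbook facts about
finite Markov chains and weak convergence. The proof has a combinatorial part
and an analytic part.

For the combinatorial part, call a cycle \emph{$\gamma$-simple} if it does not
contain two disjoint cycles of depth greater than $\gamma$. We show that the
cycles which Kim's recursion produces at a given level are exactly the maximal
$\gamma$-simple cycles, where $e^{\gamma\beta}$ is the preceding time scale.
This also shows that the recursion is well defined.

For the analytic part, let $L_\beta$ be the generator, let $\Gamma>\gamma$, and
consider functions $F_\beta$ such that $F_\beta$ and
$e^{\Gamma\beta}L_\beta F_\beta$ are bounded. Let $F$ be a limit point of
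$F_\beta$. By reversibility, the Gibbs-weighted sum of $L_\beta F_\beta$ over a
set equals the flux through its boundary. We use this identity twice. On the set
where $F$ attains its maximum within a $\gamma$-simple cycle, it shows that $F$
is constant on that cycle. On a whole cycle, or at a single configuration, it
gives the equation of the limiting chain. The argument is the same at every
level, and no estimate is carried from one level to the next. The exit law for
cycles \cite[Theorem 2.17]{Kim} becomes a corollary.

Several ideas below are borrowed. The hierarchy and the limiting chains are due
to Kim, who also sums the resolvent equation over a valley to identify its limit
\cite[Sections 4.3 and 5.4]{Kim}. The plan of first proving that a solution is
flat on the valleys and then computing its values comes from the Poisson and
resolvent methods \cite{ET,Seo,LMS}. Partitions into maximal cycles and single
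points are classical \cite{OV}. The barrier bounded in
Lemma~\ref{lem:simple}-(1) is the critical depth of simulated annealing
\cite{Hajek,HS}, which is bounded for the valleys in \cite{Kim} in order to
control mixing times. Our contributions are the description of the hierarchy by
simple cycles and the observation that the flux identity alone gives both the
flatness and the behavior between the valleys. We do not revisit the
model-specific analysis of the Kawasaki dynamics in \cite{Kim}.

Section~\ref{sec2} contains the definitions and the statements. We identify the
hierarchy in Section~\ref{sec3} and prove the main theorem in
Section~\ref{sec4}. Section~\ref{sec5} derives the exit law.

\section{Metastable Hierarchy of the Metropolis Dynamics}\label{sec2}

Let $\Omega$ be a finite connected graph with adjacency relation $\sim$, and let
$\HH:\Omega\to\mathbb{R}$ be an energy function. The \emph{Metropolis dynamics}
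$\{\eta_\beta(t)\}_{t\ge0}$ jumps from $\eta$ to each neighbor $\xi$ at rate
$r_\beta(\eta,\xi):=e^{-\beta\max\{\HH(\xi)-\HH(\eta),\,0\}}$. Thus
\begin{equation}\label{eq:db}
e^{-\beta\HH(\eta)}r_\beta(\eta,\xi)=e^{-\beta(\HH(\eta)\vee\HH(\xi))}
\quad\text{for}\quad\eta\sim\xi,
\end{equation}
which is symmetric in $\eta$ and $\xi$. We write $L_\beta$ for the generator,
$\mathbb{P}_\eta$ and $\mathbb{E}_\eta$ for the law and expectation starting
from $\eta$, and $\cT_\cA$ for the hitting time of $\cA$.

\begin{notation}
The \emph{bottom} $\cF(\cA)$ of $\cA\subseteq\Omega$ is the set of minimizers of
$\HH$ in $\cA$. The set $\partial\cA$ consists of the configurations outside
$\cA$ with a neighbor in $\cA$, and $\partial^\star\cA:=\cF(\partial\cA)$. If
$\HH$ is constant on $\cA$, its value is $\HH(\cA)$. The \emph{height} of a
path, possibly of length zero, is the largest energy along it, and
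$\Phi(\cA,\cB)$ is the least height of a path from $\cA$ to $\cB$.
\end{notation}

\begin{defn}[Cycles and stable plateaux]
A \emph{cycle} is a nonempty connected set $\cC$ such that
$\max_\cC\HH<\ell(\cC):=\min_{\partial\cC}\HH$, where $\ell(\Omega):=\infty$. We
call $\ell(\cC)$ its \emph{exit level} and
$\Gamma^\cC:=\ell(\cC)-\min_\cC\HH$ its \emph{depth}. A \emph{stable plateau} is
a cycle on which $\HH$ is constant.
\end{defn}

Every connected component of a set $\{\HH\le a\}$ or $\{\HH<a\}$ is a cycle. If
$\cC$ is a cycle and $\eta\in\cC$, then
\begin{equation}\label{eq:ball}
\cC=\{\xi\in\Omega:\,\Phi(\eta,\xi)<\ell(\cC)\},
\end{equation}
so two cycles that meet are nested. If $\cC\subsetneq\cD$ are cycles, then the
connected set $\cD$ meets $\partial\cC$, and therefore
\begin{equation}\label{eq:nest}
\ell(\cC)\le\max_\cD\HH\quad\text{and}\quad
\Gamma^\cC\le\max_\cD\HH-\min_\cD\HH<\Gamma^\cD.
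\end{equation}

Let $\cS:=\cF(\Omega)$ be the set of ground states, and let $\Ob$ be the
component of $\{\HH\le\overline\Phi\}$ containing $\cS$, where
$\overline\Phi:=\max_{s,s'\in\cS}\Phi(s,s')$. As in \cite{Kim}, we assume that
the cycle $\Ob$ contains $\nu_0\ge2$ stable plateaux. The dynamics runs on all
of $\Omega$.

\begin{defn}[Markov jumps between cycles]\label{def:chain}
Let $\sC$ be a collection of at least two disjoint cycles in $\Ob$, and let
$\Gamma>0$. Partition $\Ob$ into \emph{cells}: the members of $\sC$, and one
\emph{point cell} for each remaining configuration. For a point cell
$\cA=\{\eta\}$, put $\ell(\cA):=\HH(\eta)$ and $\Gamma^\cA:=0$. If $\cA$ is a
cycle or a point cell, then
\begin{equation}\label{eq:edge}
\HH(\eta)\vee\HH(\xi)\ge\ell(\cA)\quad\text{whenever}\quad
\eta\in\cA,\ \xi\notin\cA,\ \eta\sim\xi,
\end{equation}
with equality if and only if $\HH(\xi)\le\ell(\cA)$. The pairs $(\eta,\xi)$
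giving equality are the \emph{exits} of $\cA$, and $E(\cA)$ denotes their set.
By \eqref{eq:nest},
\begin{equation}\label{eq:stay}
\text{if a cell lies in a cycle }\cD\notin\sC,
\text{ then all its exits end in }\cD.
\end{equation}
This applies in particular to $\cD=\Ob$. Let $\fX$ be the Markov chain on the
cells with rates
\begin{equation}\label{eq:R}
\fR(\cA,\cB):=\frac{\one\{\Gamma^\cA\le\Gamma\}}{|\cF(\cA)|}\,
\big|\{(\eta,\xi)\in E(\cA):\,\xi\in\cB\}\big|,
\end{equation}
and let $\mathbf{P}_\cA$ be its law starting from $\cA$. Its trace $\fX^\star$
on $\sC^\star:=\{\cC\in\sC:\,\Gamma^\cC\ge\Gamma\}$ is the chain with rates
\begin{equation}\label{eq:Rstar}
\fR^\star(\cC,\cC'):=\sum_{\cA}\fR(\cC,\cA)\,
\mathbf{P}_\cA[\cT_{\cC'}=\cT_{\sC^\star}].
\end{equation}
\end{defn}

\begin{rem}
This is \cite[Definition 2.6]{Kim}, with its three cases written as one formula.
Indeed, a point cell jumps at rate $1$ along each edge that does not raise the
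energy. A cycle $\cC$ of depth at most $\Gamma$ jumps at rate $|\cF(\cC)|^{-1}$
along each edge to $\partial^\star\cC$, and a deeper cycle is absorbing. No edge
joins two disjoint cycles, since each endpoint would be higher than the other.
In \cite{Kim} a cycle is labeled by its bottom, and we use the two labels
interchangeably.
\end{rem}

\subsection{Construction of the hierarchy}\label{sec2.1}

We recall the recursion of \cite[Section 2.1]{Kim}. Let $\sP^{\star,1}$ be the
collection of stable plateaux in $\Ob$, and set $\sC^0:=\emptyset$ and
$\Gamma^{\star,0}:=0$. Given
$\sP^{\star,h}=\{\cP_1^h,\dots,\cP_{\nu_{h-1}}^h\}$ with $\nu_{h-1}\ge2$, put
\begin{gather}
\Gamma_i^h:=\Phi\Big(\cP_i^h,\,\bigcup_{j\ne i}\cP_j^h\Big)-\HH(\cP_i^h),
\qquad\Gamma^{\star,h}:=\min_i\Gamma_i^h,\label{eq:Gamma}\\
\cV_i^h:=\{\eta\in\Omega:\,\Phi(\cP_i^h,\eta)<\HH(\cP_i^h)+\Gamma_i^h\},
\qquad\cV^{\star,h}:=\bigcup_i\cV_i^h,\label{eq:V}\\
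\sC^h:=\{\cV_1^h,\dots,\cV_{\nu_{h-1}}^h\}\cup
\{\cC\in\sC^{h-1}:\,\cC\cap\cV^{\star,h}=\emptyset\}.\label{eq:C}
\end{gather}
The sets $\cV_i^h$ are the \emph{valleys} of level $h$.\footnote{In \cite{Kim},
the cycles that were recurrent at level $h-1$ are excluded explicitly from the
second collection in \eqref{eq:C}. This makes no difference, because their
bottoms lie in $\cV^{\star,h}$.} Let $\fX^{\star,h}$ be the trace chain that
Definition~\ref{def:chain} assigns to $(\sC^h,\Gamma^{\star,h})$, viewed as a
chain on $\sP^{\star,h}$. Let $\nu_h$ be the number of its recurrent classes,
and let $\cP_i^{h+1}$ be the union of the bottoms in the $i$-th class. The
recursion continues as long as $\nu_h\ge2$.

It is not evident that these steps make sense; for instance, $\HH$ has to be
constant on $\cP_i^h$, and $\sC^h$ has to consist of disjoint cycles. We settle
this by describing the outcome directly.

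\begin{defn}[Simple cycles]
Let $\gamma\ge0$. A cycle is \emph{$\gamma$-deep} if its depth exceeds $\gamma$,
and \emph{$\gamma$-simple} if it does not contain two disjoint $\gamma$-deep
cycles. Let $\sM_\gamma$ be the collection of maximal $\gamma$-simple cycles in
$\Ob$, and let $\sV_\gamma$ be the collection of its $\gamma$-deep members.
\end{defn}

The members of $\sM_\gamma$ are disjoint, since cycles that meet are nested.

\begin{thm}[Description of the hierarchy]\label{thm:hier}
The recursion is well defined and stops at a level $\mathfrak{m}$ with
$\nu_{\mathfrak{m}}=1$. For $1\le h\le\mathfrak{m}$ and
$\gamma:=\Gamma^{\star,h-1}$,
\[
\sC^h=\sM_\gamma\quad\text{and}\quad
(\sC^h)^\star=\{\cV_1^h,\dots,\cV_{\nu_{h-1}}^h\}=\sV_\gamma.
\]
The valley $\cV_i^h$ has bottom $\cP_i^h$ and depth $\Gamma_i^h$. In particular,
$\Gamma^{\star,h}>\Gamma^{\star,h-1}$.
\end{thm}

Theorem~\ref{thm:hier} is proved in Section~\ref{sec3.3}.

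\subsection{Tunneling transitions at each level}\label{sec2.2}

Let $\{\eta_\beta^h(t)\}_{t\ge0}$ be the trace of the dynamics on
$\cV^{\star,h}$, obtained by deleting the time spent outside this set. The
\emph{order process} $X_\beta^h$ is defined by
\[
X_\beta^h(t):=\cP_i^h\quad\text{if}\quad
\eta_\beta^h(e^{\Gamma^{\star,h}\beta}t)\in\cV_i^h.
\]
The main theorem is the following.

\begin{thm}[{Kim \cite[Theorem 2.16]{Kim}}]\label{thm:main}
Let $1\le h\le\mathfrak{m}$.
\begin{enumerate}
\item For every $i$ and $\eta\in\cV_i^h$, the law of $X_\beta^h$ under
$\mathbb{P}_\eta$ converges as $\beta\to\infty$, in the Skorokhod topology, to
the law of $\fX^{\star,h}$ starting from $\cP_i^h$.
\item For every $T>0$ and $\eta\in\Ob$,
\[
\lim_{\beta\to\infty}\mathbb{E}_\eta\Big[\int_0^T
\one\{\eta_\beta(e^{\Gamma^{\star,h}\beta}t)\notin\cV^{\star,h}\}\,
\mathrm{d}t\Big]=0.
\]
\end{enumerate}
\end{thm}

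In \cite{Kim}, part (2) is stated for $\eta\in\cV^{\star,h}$. We prove
Theorem~\ref{thm:main} in Section~\ref{sec4.2}. The proof applies without change
when $\Ob$ is any cycle containing at least two stable plateaux, for example
$\Omega$ itself.

\subsection{Exit law of a cycle}\label{sec2.3}

The next result is an ingredient of the original proof of
Theorem~\ref{thm:main}. We do not need it, and we recover it in
Section~\ref{sec5}.

\begin{thm}[{Kim \cite[Theorem 2.17]{Kim}}]\label{thm:exit}
Let $\cC\ne\Omega$ be a cycle. For $\eta_0\in\cC$ and
$\xi_0\in\partial^\star\cC$,
\[
\lim_{\beta\to\infty}\mathbb{P}_{\eta_0}[\eta_\beta(\cT_{\partial\cC})=\xi_0]
=\frac{|\{\eta\in\cC:\,\eta\sim\xi_0\}|}{|E(\cC)|}.
\]
\end{thm}

\section{Energy Landscape}\label{sec3}

In this section, we prove Theorem~\ref{thm:hier}. The parameter $\beta$ plays no
role here.

\subsection{Simple cycles}\label{sec3.1}

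By \eqref{eq:nest}, a cycle containing a $\gamma$-deep cycle is $\gamma$-deep.
Hence a cycle in $\Ob$ that is both $\gamma$-deep and $\gamma$-simple lies in a
member of $\sV_\gamma$.

\begin{lem}\label{lem:simple}
Let $\gamma\ge0$ and let $\cC$ be a cycle.
\begin{enumerate}
\item If $\cC$ is $\gamma$-simple, then $\Phi(\eta,\zeta)\le\HH(\eta)+\gamma$
for all $\eta\in\cC$ and $\zeta\in\cF(\cC)$, and every $\gamma$-deep cycle in
$\cC$ has the same bottom as $\cC$.
\item If $\cC\subseteq\Ob$ is not $\gamma$-simple, then it contains at least two
members of $\sV_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $a:=\Phi(\eta,\zeta)>\HH(\eta)+\gamma\ge\HH(\zeta)+\gamma$. The
components of $\{\HH<a\}$ containing $\eta$ and $\zeta$ are then disjoint
$\gamma$-deep cycles. They lie in $\cC$ because $a<\ell(\cC)$, which is a
contradiction. Now let $\cD\subseteq\cC$ be $\gamma$-deep and take
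$\eta\in\cF(\cD)$. Every $\zeta\in\cF(\cC)$ satisfies
$\Phi(\eta,\zeta)\le\HH(\eta)+\gamma<\ell(\cD)$, so it lies in $\cD$. Thus
$\cF(\cD)=\cF(\cC)$.

(2) Take two disjoint $\gamma$-deep cycles in $\cC$ and shrink each to a minimal
$\gamma$-deep cycle. A minimal one is $\gamma$-simple, so each lies in a member
of $\sV_\gamma$. Being $\gamma$-simple, these two members are distinct and do
not contain $\cC$. Since they meet $\cC$, they lie in $\cC$.
\end{proof}

For the next two lemmas, fix $\gamma\ge0$ such that $|\sV_\gamma|\ge2$, and put
\begin{equation}\label{eq:next}
\Gamma:=\min\{\Gamma^\cV:\,\cV\in\sV_\gamma\}>\gamma.
\end{equation}
Note that every $\gamma$-simple cycle is $\Gamma$-simple.

\begin{lem}\label{lem:valley}
The following statements hold.
\begin{enumerate}
\item Let $\cV\in\sV_\gamma$, and let $\cB$ be the union of the bottoms of the
other members of $\sV_\gamma$. Then $\Phi(\cF(\cV),\cB)=\ell(\cV)$.
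\item The collection $\sM_\Gamma\setminus\sV_\Gamma$ consists of the members of
$\sM_\gamma$ that meet no member of $\sV_\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A path from $\cF(\cV)$ to $\cB$ leaves $\cV$, so its height is at least
$\ell(\cV)$. The component of $\{\HH\le\ell(\cV)\}$ containing $\cV$ is a
strictly larger cycle, and it lies in $\Ob$ by \eqref{eq:nest}. It is not
$\gamma$-simple, by the maximality of $\cV$, so it meets $\cB$ by
Lemma~\ref{lem:simple}-(2).

(2) Let $\cD\in\sM_\Gamma\setminus\sV_\Gamma$. Since $\Gamma^\cD\le\Gamma$, it
cannot properly contain a member of $\sV_\gamma$, by \eqref{eq:nest}. It is
therefore $\gamma$-simple by Lemma~\ref{lem:simple}-(2), and its maximality
gives $\cD\in\sM_\gamma$. It is disjoint from the other members of $\sM_\Gamma$.
Conversely, if $\cC\in\sM_\gamma$ meets no member of $\sV_\Gamma$, then it lies
in some $\cD\in\sM_\Gamma\setminus\sV_\Gamma\subseteq\sM_\gamma$, and so
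$\cC=\cD$.
\end{proof}

\subsection{Recurrent classes}\label{sec3.2}

Let $\fX$ and $\fX^\star$ be the chains associated with $(\sM_\gamma,\Gamma)$.
By \eqref{eq:next}, $(\sM_\gamma)^\star=\sV_\gamma$.

\begin{lem}\label{lem:class}
Every recurrent class $\sK$ of $\fX$ contains a member of $\sV_\gamma$, and
\[
\sK\longmapsto\cP(\sK):=\bigcup_{\cV\in\sK\cap\sV_\gamma}\cF(\cV)
\]
is a bijection from the recurrent classes onto
$\{\cF(\cW):\,\cW\in\sV_\Gamma\}$.
\end{lem}

\begin{proof}
Let $\cK$ be the union of the cells in $\sK$. We claim that $\cK$ is a
$\Gamma$-deep and $\Gamma$-simple cycle with bottom $\cP(\sK)$. If some cell in
$\sK$ has depth greater than $\Gamma$, then it is absorbing and equals $\cK$,
and the claim is clear. Assume that all cells in $\sK$ have depth at most
$\Gamma$, so that $\fX$ can jump along each of their exits.

If an exit $(\eta,\xi)$ of a cell $\cA$ ends in a cell $\cB$, then
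$\ell(\cB)\le\HH(\eta)\vee\HH(\xi)=\ell(\cA)$ by \eqref{eq:edge}. Thus $\ell$
never increases along $\fX$, and it has a constant value $a$ on $\sK$. The set
$\cK$ is connected, and $\HH\le a$ on it. Moreover, $\HH>a$ on $\partial\cK$,
since otherwise an exit would lead out of the class. Hence $\cK$ is a cycle with
exit level greater than $a$. If it were $\gamma$-simple, it would lie in a
member of $\sM_\gamma$ and thus equal this cell, whose exit level is $a$. So it
is not, and $\sK$ contains at least two members of $\sV_\gamma$ by
Lemma~\ref{lem:simple}-(2). Each $\cA\in\sK$ satisfies
\[
\min_\cA\HH=a-\Gamma^\cA\ge a-\Gamma,
\]
with equality exactly when $\cA\in\sV_\gamma$. Therefore $\cF(\cK)=\cP(\sK)$ and
$\min_\cK\HH=a-\Gamma$. It follows that $\cK$ is $\Gamma$-deep and, by
\eqref{eq:nest}, that no smaller cycle in $\cK$ is. This proves the claim.

By the claim, $\cK$ lies in some $\cW\in\sV_\Gamma$, and $\cF(\cW)=\cP(\sK)$ by
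Lemma~\ref{lem:simple}-(1). Two classes cannot lie in the same $\cW$, because
$\cW$ is $\Gamma$-simple. Finally, take any $\cW\in\sV_\Gamma$. By maximality it
contains each member of $\sM_\gamma$ that it meets, so it is a union of cells.
The chain $\fX$ cannot leave it: either $\cW\in\sM_\gamma$ is an absorbing cell,
or \eqref{eq:stay} applies. Hence $\cW$ contains a recurrent class.
\end{proof}

In particular, $\fX$ hits $\sV_\gamma$ almost surely from every cell, and the
recurrent classes of its trace $\fX^\star$ are the sets $\sK\cap\sV_\gamma$.

\subsection{Proof of Theorem \ref{thm:hier}}\label{sec3.3}

We show by induction on $h$ that, with $\gamma=\Gamma^{\star,h-1}$,
\begin{enumerate}[label=(\alph*)]
\item $\sP^{\star,h}$ is the collection of bottoms of the members of
$\sV_\gamma$;
\item $\sM_\gamma\setminus\sV_\gamma$ consists of the members of $\sC^{h-1}$
that meet no member of $\sV_\gamma$.
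\end{enumerate}

Let $h=1$. Every cycle is $0$-deep, so both collections in (b) are empty. A
stable plateau contains no smaller cycle, by \eqref{eq:nest}, so it lies in a
member of $\sV_0$. Conversely, every cycle contains a stable plateau, namely any
component of its bottom. By Lemma~\ref{lem:simple}-(1), a stable plateau in a
member of $\sV_0$ is the whole bottom of that member. This gives (a).

Assume (a) and (b) at a level $h$ with $\nu_{h-1}\ge2$. By
Lemma~\ref{lem:valley}-(1) and \eqref{eq:ball}, the member of $\sV_\gamma$ with
bottom $\cP_i^h$ has depth $\Gamma_i^h$ and equals $\cV_i^h$. Hence
$\Gamma^{\star,h}$ is the number $\Gamma$ in \eqref{eq:next}, and (b) gives
$\sC^h=\sM_\gamma$. This proves the assertions of the theorem at level $h$.
Lemmas~\ref{lem:class} and \ref{lem:valley}-(2) then give (a) and (b) at level
$h+1$. The recursion stops because the depths $\Gamma^{\star,h}$ increase
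strictly and there are finitely many cycles. \qed

\section{Convergence to the Limiting Chains}\label{sec4}

In this section, we prove Theorem~\ref{thm:main}.

\subsection{Flux identity}\label{sec4.1}

Fix $\Gamma>0$. Throughout this subsection, $\beta\to\infty$ along a sequence,
the functions $F_\beta:\Omega\to\mathbb{R}$ converge to a function $F$, and
\[
G_\beta:=e^{\Gamma\beta}L_\beta F_\beta.
\]
Sum $e^{-\beta\HH}L_\beta F_\beta$ over a set $\cB\subseteq\Omega$. By
\eqref{eq:db} the edges inside $\cB$ cancel, which leaves
\begin{equation}\label{eq:flux}
\sum_{\eta\in\cB}e^{-\beta(\HH(\eta)+\Gamma)}G_\beta(\eta)
=\sum_{\substack{\eta\in\cB,\ \xi\notin\cB\\ \eta\sim\xi}}
e^{-\beta(\HH(\eta)\vee\HH(\xi))}\big(F_\beta(\xi)-F_\beta(\eta)\big).
\end{equation}

\begin{lem}\label{lem:flat}
Let $0\le\gamma<\Gamma$ and let $\cC$ be a $\gamma$-simple cycle. If $G_\beta$
stays bounded on $\cC$, then $F$ is constant on $\cC$.
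\end{lem}

\begin{proof}
Suppose not, and fix $\zeta\in\cF(\cC)$. Changing signs if necessary, we may
assume that $F(\zeta)<\max_\cC F$. Let $\cB$ be the set of maximizers of $F$ in
$\cC$, take $\eta_0\in\cF(\cB)$, and put $a:=\Phi(\eta_0,\zeta)$. By
Lemma~\ref{lem:simple}-(1) and \eqref{eq:ball},
\[
a<\min_\cB\HH+\Gamma\quad\text{and}\quad a<\ell(\cC).
\]
Multiply \eqref{eq:flux} by $e^{\beta a}$. By the first inequality, the
left-hand side tends to zero. By the second, so do the terms on the right with
$\xi\notin\cC$. In all other terms $F(\xi)<F(\eta)$, so they are eventually
negative. A path of height $a$ from $\eta_0$ to $\zeta$ stays in $\cC$ and
leaves $\cB$, so one of these terms has weight
$e^{\beta(a-\HH(\eta)\vee\HH(\xi))}\ge1$. The right-hand side therefore has a
negative limit superior, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:balance}
Let $\cA\ne\Omega$ be a cycle or a point cell. If $G_\beta\to G$ on $\cA$, then
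\[
\one\{\Gamma^\cA\le\Gamma\}\sum_{(\eta,\xi)\in E(\cA)}\big(F(\xi)-F(\eta)\big)
=\one\{\Gamma^\cA\ge\Gamma\}\sum_{\eta\in\cF(\cA)}G(\eta).
\]
\end{lem}

\begin{proof}
Take $\cB=\cA$ in \eqref{eq:flux} and multiply by $e^{\beta\ell(\cA)}$. By
\eqref{eq:edge},
\[
e^{\beta(\Gamma^\cA-\Gamma)}\Big(\sum_{\eta\in\cF(\cA)}G(\eta)+o(1)\Big)
=\sum_{(\eta,\xi)\in E(\cA)}\big(F(\xi)-F(\eta)\big)+o(1).
\]
If $\Gamma^\cA<\Gamma$, the sum on the right must vanish. If
$\Gamma^\cA>\Gamma$, the sum on the left must vanish. If $\Gamma^\cA=\Gamma$,
the two sums agree.
\end{proof}

Now fix a level $h$, take $\Gamma=\Gamma^{\star,h}$, and drop the superscripts
$h$. Cells and rates refer to $(\sC^h,\Gamma)$, and we write
$\fR^\star(i,j):=\fR^\star(\cV_i,\cV_j)$.

\begin{lem}\label{lem:limit}
Let $I\subseteq\{1,\dots,\nu_{h-1}\}$. Suppose that $F$ is constant on each
$\cV_j$ with $j\notin I$, and that $G_\beta\to G$ on the rest of $\Ob$. Then $F$
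has a constant value $f(j)$ on every valley $\cV_j$, it satisfies $F\le\max f$
on $\Ob$, and
\begin{equation}\label{eq:limit}
\sum_{j\ne i}\fR^\star(i,j)\big(f(j)-f(i)\big)
=\frac{1}{|\cP_i|}\sum_{\eta\in\cP_i}G(\eta)\quad\text{for}\quad i\in I.
\end{equation}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:hier} and Lemma~\ref{lem:flat}, $F$ has a constant value
$F(\cA)$ on each cell $\cA$. Divide the identity in Lemma~\ref{lem:balance} by
$|\cF(\cA)|$ and recall \eqref{eq:R}. This gives
\[
\sum_\cB\fR(\cA,\cB)\big(F(\cB)-F(\cA)\big)=
\begin{cases}
0 & \text{if }\cA\text{ is not a valley},\\
|\cP_i|^{-1}\sum_{\eta\in\cP_i}G(\eta) & \text{if }\cA=\cV_i,\ i\in I.
\end{cases}
\]
By the first case, $F$ is harmonic for $\fX$ off the valleys, which $\fX$ hits
almost surely by Lemma~\ref{lem:class}. Hence
$F(\cB)=\sum_j\mathbf{P}_\cB[\cT_{\cV_j}=\cT_{\sC^\star}]f(j)\le\max f$ for
every cell $\cB$. Inserting this formula in the second case and using
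\eqref{eq:Rstar} gives \eqref{eq:limit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec4.2}

We apply Lemma~\ref{lem:limit} once for each part. Both times
$0\le F_\beta\le1$, so it suffices to identify the limit $F$ along an arbitrary
sequence on which $F_\beta$ converges.

\begin{proof}[Proof of part (1)]
Fix $i$. Let $\tau$ be the hitting time of $\cV^\star\setminus\cV_i$, which is
finite by irreducibility. Let $J$ be the index of the valley entered at time
$\tau$, and put
\[
\sigma:=e^{-\Gamma\beta}\int_0^\tau\one\{\eta_\beta(t)\in\cV_i\}\,\mathrm{d}t.
\]
If the dynamics starts in $\cV_i$, then $\sigma$ is the first holding time of
$X_\beta$, and $\cP_J$ is its next state. For $\lambda>0$ and $j\ne i$, define
\[
F_\beta(\eta):=\mathbb{E}_\eta\big[e^{-\lambda\sigma}\one\{J=j\}\big].
\]
This function equals $\one\{k=j\}$ on $\cV_k$ for $k\ne i$. Elsewhere,
conditioning on the first jump of the dynamics gives
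$G_\beta=\lambda\one_{\cV_i}F_\beta$. Write $q(i):=\sum_{k\ne i}\fR^\star(i,k)$.
Lemma~\ref{lem:limit} with $I=\{i\}$ yields
$\fR^\star(i,j)-q(i)f(i)=\lambda f(i)$, and so
\begin{equation}\label{eq:laplace}
\lim_{\beta\to\infty}\mathbb{E}_\eta\big[e^{-\lambda\sigma}\one\{J=j\}\big]
=\frac{\fR^\star(i,j)}{\lambda+q(i)}\quad\text{for all}\quad\eta\in\cV_i.
\end{equation}
If $q(i)>0$, this says that $(\sigma,J)$ converges in law to an exponential time
of rate $q(i)$ and an independent index with distribution
$\fR^\star(i,\cdot)/q(i)$. If $q(i)=0$, it says that $\sigma\to\infty$ in
probability. In both cases the limit is the first step of $\fX^\star$.

Record the successive states of $X_\beta$ and their holding times, viewed in
$[0,\infty]$, up to and including the first state with $q=0$ if there is one.
Apply the strong Markov property each time the dynamics enters a valley other
than the one it last visited. The valleys are finite and the limit
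\eqref{eq:laplace} does not depend on the entry point. Hence the recorded
sequence converges in law, in the product topology, to the corresponding
sequence for $\fX^\star$. By Skorokhod's representation theorem, we may take
this convergence to be almost sure. The limiting holding times are positive and
have infinite sum, so a bounded time interval involves only finitely many of
them. The piecewise linear time change that matches the jump times then tends to
the identity on that interval, which gives convergence of the paths in the
Skorokhod topology.
\end{proof}

\begin{proof}[Proof of part (2)]
Define
\[
F_\beta(\eta):=\mathbb{E}_\eta\Big[\int_0^\infty e^{-t}\,
\one\{\eta_\beta(e^{\Gamma\beta}t)\notin\cV^\star\}\,\mathrm{d}t\Big],
\]
so that $G_\beta=F_\beta-\one_{\Omega\setminus\cV^\star}$. Apply
Lemma~\ref{lem:limit} with $I$ the set of all indices. The right-hand side of
\eqref{eq:limit} equals $f(i)$, while the left-hand side is nonpositive when $i$
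maximizes $f$. Hence $0\le F\le\max f\le0$ on $\Ob$. The expectation in part (2)
is at most $e^TF_\beta(\eta)$, so it tends to zero.
\end{proof}

\section{Exit Law of a Cycle}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
The function
$F_\beta(\eta):=\mathbb{P}_\eta[\eta_\beta(\cT_{\partial\cC})=\xi_0]$ satisfies
$L_\beta F_\beta=0$ on $\cC$ and $F_\beta=\one_{\{\xi_0\}}$ on $\partial\cC$.
Choose $\gamma:=\Gamma^\cC$ and any $\Gamma>\gamma$. The cycle $\cC$ is
$\gamma$-simple by \eqref{eq:nest}. By Lemma~\ref{lem:flat}, every limit point
of $F_\beta$ equals a constant $c$ on $\cC$, and Lemma~\ref{lem:balance} gives
\[
\sum_{(\eta,\xi)\in E(\cC)}\big(\one\{\xi=\xi_0\}-c\big)=0.
\]
Solving for $c$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL10} J.~Beltr\'an and C.~Landim, Tunneling and metastability of
continuous time Markov chains, \emph{J. Stat. Phys.} \textbf{140} (2010),
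1065--1114.

\bibitem{BL11} J.~Beltr\'an and C.~Landim, Metastability of reversible finite
state Markov processes, \emph{Stochastic Process. Appl.} \textbf{121} (2011),
1633--1677.

\bibitem{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard and M.~Klein, Metastability and
low lying spectra in reversible Markov chains, \emph{Comm. Math. Phys.}
\textbf{228} (2002), 219--255.

\bibitem{BdH} A.~Bovier and F.~den Hollander, \emph{Metastability: A
Potential-Theoretic Approach}, Springer, 2015.

\bibitem{CGOV} M.~Cassandro, A.~Galves, E.~Olivieri and M.~E.~Vares, Metastable
behavior of stochastic dynamics: a pathwise approach, \emph{J. Stat. Phys.}
\textbf{35} (1984), 603--634.

\bibitem{ET} L.~C.~Evans and P.~R.~Tabrizian, Asymptotics for scaled
Kramers--Smoluchowski equations, \emph{SIAM J. Math. Anal.} \textbf{48} (2016),
2944--2961.

\bibitem{FW} M.~I.~Freidlin and A.~D.~Wentzell, \emph{Random Perturbations of
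Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{Hajek} B.~Hajek, Cooling schedules for optimal annealing, \emph{Math.
Oper. Res.} \textbf{13} (1988), 311--329.

\bibitem{HS} R.~Holley and D.~Stroock, Simulated annealing via Sobolev
inequalities, \emph{Comm. Math. Phys.} \textbf{115} (1988), 553--569.

\bibitem{Kim} S.~Kim, Metastable hierarchy in abstract low-temperature lattice
models: an application to Kawasaki dynamics for Ising lattice gas with
macroscopic number of particles, arXiv:2405.08488 (2024).

\bibitem{KimRev} S.~Kim, Metastable hierarchy in abstract low-temperature
lattice models, arXiv:2502.00073 (2025).

\bibitem{LMS} C.~Landim, D.~Marcondes and I.~Seo, A resolvent approach to
metastability, arXiv:2102.00998 (2021).

\bibitem{LX} C.~Landim and T.~Xu, Metastability of finite state Markov chains: a
recursive procedure to identify slow variables for model reduction,
arXiv:1512.06597 (2015).

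\bibitem{NZB} F.~R.~Nardi, A.~Zocca and S.~C.~Borst, Hitting time asymptotics
for hard-core interactions on grids, \emph{J. Stat. Phys.} \textbf{162} (2016),
522--576.

\bibitem{OV} E.~Olivieri and M.~E.~Vares, \emph{Large Deviations and
Metastability}, Cambridge University Press, 2005.

\bibitem{Seo} I.~Seo, Analysis of metastable behavior via solutions of Poisson
equations, arXiv:1905.00743 (2019).

\end{thebibliography}

\end{document}
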